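# A short proof of Woracek's embedding theorem for convex semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woracek characterised the finitely generated subalgebras of the free convex semilattice on $k$ generators in terms of finite unions of polyhedral cones. The hard step is to construct a homomorphism with a prescribed union of cones. We do this by an explicit formula: each generator is sent to a Minkowski average of polytopes with at most four vertices. The lemma behind the formula also gives a short proof of Woracek's description of kernels, for arbitrary sets of generators.

## 1. The theorems and what is new

### Definitions

A *convex semilattice* is a convex (barycentric) algebra, with operations $+_p$ for $p\in[0,1]$, together with a semilattice operation $\oplus$ such that $(x\oplus y)+_pz=(x+_pz)\oplus(y+_pz)$. We need two examples. All index sets are nonempty.

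* The power $\mathbb R^\Omega$, with pointwise convex combinations and pointwise maximum. We write $\mathcal W$ for the class of convex semilattices that embed in some such power.
* The algebra $\mathcal CA$ of convex hulls of nonempty finite subsets of $\mathcal DA$, where $\mathcal DA\subseteq\mathbb R^A$ is the set of finitely supported probability vectors. Its operations are $K+_pL=pK+(1-p)L$ and $K\oplus L=\operatorname{conv}(K\cup L)$. We write $\mathcal Cn$ when $A=\{1,\dots,n\}$.

Let $e_a$ be the unit vectors of $\mathbb R^A$ and $\mathbf 1$ its all-ones vector. To a homomorphism $\Phi:\mathcal CA\to\mathbb R^\Omega$, Woracek [W] attaches
$$
h_\Phi(\omega)=\big(\Phi(\{e_a\})(\omega)\big)_{a\in A},\qquad
H(\Phi)=\overline{\{\lambda h_\Phi(\omega)+\alpha\mathbf 1:\ \omega\in\Omega,\ \lambda\ge0,\ \alpha\in\mathbb R\}}.
$$
The closure is taken in the product topology of $\mathbb R^A$. For $\Phi:\mathcal CA\to X$ with $X\in\mathcal W$, put $H(\Phi)=H(\tau\circ\Phi)$, where $\tau$ is any embedding of $X$ in a power of $\mathbb R$. Section 3 shows that the choice of $\tau$ does not matter.

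Cones are convex, and the dimension of a cone is that of its span. If a nonempty set $H\subseteq\mathbb R^n$ is a finite union of finitely generated cones, let $\delta(H)$ be the largest of their dimensions. Otherwise let $\delta(H)=\infty$. This is well defined by the following observation.

**(D)** *If a cone $C$ is covered by finitely many cones $C_r$, then $\dim C\le\max_r\dim C_r$.*

Indeed, $C$ has nonempty interior in its span, so finitely many proper subspaces of that span cannot cover it.

For $n,k\ge1$ put
$$
\begin{aligned}
\mathcal H(n,k)&=\{H(\Phi):\ \Phi:\mathcal Cn\to\mathcal Ck\text{ a homomorphism}\},\\
\mathcal G(n,k)&=\{H\subseteq\mathbb R^n:\ H\ne\emptyset,\ H=H+\mathbb R\mathbf 1,\ \delta(H)\le k\}.
\end{aligned}
$$
The *embedding dimension* $\operatorname{edim}X$ is the least $k\geq 1$ such that $X$ embeds in $\mathcal Ck$, or $\infty$ if there is none.

### The known results

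The following are Theorems 3.7 (with its extension 3.18), 4.5 (with Lemma 4.1) and 5.3 of [W]. Theorem B is the core, and Theorem C is the resulting characterisation of subalgebras. We prove all three in full.

**Theorem A.** *Let $A$ be any nonempty set and let $X,X'\in\mathcal W$. For homomorphisms $\Phi:\mathcal CA\to X$ and $\Phi':\mathcal CA\to X'$,*
$$\ker\Phi\subseteq\ker\Phi'\iff H(\Phi)\supseteq H(\Phi').$$

**Theorem B.** *If $k\ne2$ or $n\le2$, then $\mathcal H(n,k)=\mathcal G(n,k)$. The family $\mathcal H(n,2)$ consists of the sets*
$$
(\operatorname{cone}\{y\}\cup\operatorname{cone}\{y'\})+\mathbb R\mathbf 1,\qquad y,y'\in\mathbb R^n, \tag{1}
$$
*and it is a proper subfamily of $\mathcal G(n,2)$ when $n\ge3$.*

**Theorem C.** *Let $X\in\mathcal W$, let $\Lambda:\mathcal Cn\to X$ be a surjective homomorphism, and put $\delta=\delta(H(\Lambda))$. If $\delta\ne2$, then $\operatorname{edim}X=\delta$. If $\delta=2$, then $\operatorname{edim}X=2$ when $H(\Lambda)$ has the form (1), and $\operatorname{edim}X=3$ otherwise.*

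The only previous proof I know is that of [W]. Its main work is the inclusion $\mathcal G(n,k)\subseteq\mathcal H(n,k)$ for $k\ge3$. It builds a polytope by repeated truncation, maintaining four invariants through an induction. One of these concerns distances in an auxiliary graph. It then selects well-separated normal cones along a shortest path and perturbs the facet inequalities, which requires stability and boundedness arguments.

### What is new

1. **An explicit construction.** Formulas (5) and (6) below replace the whole construction just described. No induction, graph or control of face structure is needed. The verification consists of one substitution and the disjointness of the intervals $(4t-2,4t+2)$ for integers $t$.
2. **A short proof of Theorem A from the same lemma.** It needs neither the simplicial-cone construction nor the generating set for kernels used in [W].
3. **A small addition.** The number $\delta(H(\Lambda))$ depends only on $X$. This settles a point left open after Theorem 5.3 of [W].

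The idea of giving each cone its own region of directions is from [W]. So are the routine Steps 1 and 2 of Section 4 and the deduction of Theorem C, all of which we prove again. Describing quotients by zero sets of piecewise linear functions goes back to Baker and Beynon [Ba, Be]; see [C] for the related subalgebra problem for unital lattice-ordered groups. Our lemma is an elementary case of the classical representation of piecewise linear functions as differences of convex ones [M]. No result of these papers is assumed.

Besides basic properties of support functions, we use three standard facts.

* **Freeness.** $\mathcal CA$ is the free convex semilattice on the elements $\{e_a\}$ [BSV, Theorem 4].
* **Minkowski–Weyl.** A cone in $\mathbb R^n$ is finitely generated if and only if it is the solution set of finitely many non-strict homogeneous linear inequalities. In particular, such a cone is closed [S, Corollary 7.1a].
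* **Carathéodory.** For finite $M$, the cone generated by $M$ is the union of the cones generated by its linearly independent subsets [S, Corollary 7.1i].

## 2. Tents

We identify a finitely supported vector $p\in\mathbb R^A$ with the linear form $p(x)=\sum_ap_ax_a$ on $\mathbb R^A$. The *support function* of $K=\operatorname{conv}V\in\mathcal CA$, with $V$ finite, is
$$\sigma_K(x)=\max_{p\in K}p(x)=\max_{p\in V}p(x).$$
It is continuous and satisfies
$$
\sigma_K(\lambda x+\alpha\mathbf 1)=\lambda\sigma_K(x)+\alpha\qquad(\lambda\ge0,\ \alpha\in\mathbb R). \tag{2}
$$
The map $K\mapsto\sigma_K$ is a homomorphism from $\mathcal CA$ to a power of $\mathbb R$. It is injective, because a linear form separates a polytope from any point outside it. Thus $\mathcal CA\in\mathcal W$.

Call a finitely supported linear form $\ell$ *balanced* if $\ell(\mathbf 1)=0$. Write $c^+=\max(c,0)$. A *tent* is a function
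$$g=\min(\ell_1,\dots,\ell_r)^+,$$
where $r\ge1$ and the forms $\ell_i$ are balanced.

**Lemma.** *For every tent $g$ and every sufficiently small $\varepsilon>0$, there are $P,Q\in\mathcal CA$ with $\sigma_P=\sigma_Q+\varepsilon g$.*

*Proof.* Let $p$ be the uniform distribution on a nonempty finite set containing the supports of all the $\ell_i$. For small $\varepsilon$, each $p-\varepsilon\ell_i$ is a probability vector. Put
$$Q=\operatorname{conv}\{p-\varepsilon\ell_1,\dots,p-\varepsilon\ell_r\},\qquad P=\operatorname{conv}(Q\cup\{p\}).$$
Then $\sigma_Q=p-\varepsilon\min_i\ell_i$ and $\sigma_P=\max(\sigma_Q,p)$. Hence $\sigma_P-\sigma_Q=(p-\sigma_Q)^+=\varepsilon g$. ∎

## 3. Proof of Theorem A

Composing with an embedding does not change a kernel. So it suffices to treat the case where $X$ and $X'$ are powers of $\mathbb R$. This case also shows that $H(\tau\circ\Phi)$ does not depend on the embedding $\tau$.

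We have $\Phi(K)(\omega)=\sigma_K(h_\Phi(\omega))$, since both sides are homomorphisms in $K$ that agree on the generators. By (2) and continuity,
$$
\Phi(K)=\Phi(L)\iff\sigma_K=\sigma_L\text{ on }H(\Phi). \tag{3}
$$
The same holds for $\Phi'$, and the implication "$\Leftarrow$" follows.

For the converse, suppose that $z\in H(\Phi')\setminus H(\Phi)$. Both sets contain $\mathbb R\mathbf 1$ and are invariant under the maps $x\mapsto\lambda x+\alpha\mathbf 1$ with $\lambda>0$. So $z$ is not constant, and we may assume that $z_a=0$ and $z_b=1$ for some $a,b\in A$. Since $H(\Phi)$ is closed, it misses a neighbourhood
$$U=\{y:\ |y_c-z_c|<\eta\text{ for all }c\in F\},$$
where $\eta>0$ and $F\subseteq A$ is finite and nonempty. Let $g$ be the tent formed from the $2|F|$ balanced forms
$$
\eta(x_b-x_a)\pm\big(x_c-x_a-z_c(x_b-x_a)\big),\qquad c\in F.
$$
If $g(x)>0$, then $x_b>x_a$ and $(x-x_a\mathbf 1)/(x_b-x_a)\in U$, so $x\notin H(\Phi)$. Thus $g$ vanishes on $H(\Phi)$, whereas $g(z)=\eta>0$. By (3), the pair $(P,Q)$ given by the Lemma lies in $\ker\Phi$ but not in $\ker\Phi'$. ∎

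## 4. Proof of Theorem B

By freeness, a homomorphism $\Phi:\mathcal Cn\to\mathcal Ck$ is an arbitrary choice of polytopes $K_j=\Phi(\{e_j\})\in\mathcal Ck$ for $1\le j\le n$. We compute $H(\Phi)$ using the embedding $K\mapsto\sigma_K$, for which the map in the definition of $H(\Phi)$ is
$$h=(\sigma_{K_1},\dots,\sigma_{K_n}):\mathbb R^k\to\mathbb R^n.$$

### Step 1. The inclusion $\mathcal H(n,k)\subseteq\mathcal G(n,k)$

Choose a vertex $v_j$ of each $K_j$. The inequalities $v_j(x)\ge w(x)$, for all $j$ and all vertices $w$ of $K_j$, define a finitely generated cone. On it, $h$ equals the linear map $(v_1,\dots,v_n)$. As the choices vary, these finitely many cones cover $\mathbb R^k$.

Hence $h(\mathbb R^k)$ is a finite union of finitely generated cones of dimension at most $k$. In particular it is closed. By (2), $\lambda h(x)+\alpha\mathbf 1=h(\lambda x+\alpha\mathbf 1)$ for $\lambda\ge0$. Therefore
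$$H(\Phi)=h(\mathbb R^k)=h(\mathbb R^k)+\mathbb R\mathbf 1\ \in\ \mathcal G(n,k).$$

### Step 2. A normal form

*Put $d=k-1$. Every $H\in\mathcal G(n,k)$ can be written, for some $m\ge1$, as*
$$
H=\bigcup_{t=1}^m\operatorname{cone}\{y_{t1},\dots,y_{td}\}+\mathbb R\mathbf 1,\qquad y_{ti}\in[0,1]^n. \tag{4}
$$

Write $H$ as a finite union of finitely generated cones $C$ of dimension at most $k$. Each $C+\mathbb R\mathbf 1$ lies in $H$, so it has dimension at most $k$ by (D). The image of $C$ in $\mathbb R^n/\mathbb R\mathbf 1$ therefore has dimension at most $d$. By Carathéodory's theorem, this image is a finite union of cones with $d$ generators each, where we allow zero generators.

Lift these generators to $\mathbb R^n$. Adding a multiple of $\mathbf 1$ to a generator, or scaling it by a positive number, does not change the set in (4). So we can move every generator into $[0,1]^n$.

### Step 3. The construction for $k\ge3$

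Let $H$ be as in (4), with $d\ge2$. On $\mathbb R^k$ consider the balanced forms
$$u_i=x_i-x_k\quad(1\le i\le d),\qquad s=u_1+\dots+u_d.$$
For $1\le t\le m$, shear the first two of the $u_i$:
$$(\ell_{t1},\dots,\ell_{td})=(u_1-4ts,\ u_2+4ts,\ u_3,\dots,u_d).$$
Define the tents
$$
\boxed{\,g_{ti}=\min(\ell_{ti},\ 2s-\ell_{t1},\ 2s+\ell_{t1})^+\,} \tag{5}
$$
and group them into maps $g_t=(g_{t1},\dots,g_{td}):\mathbb R^k\to[0,\infty)^d$. These have two properties.

**(a) At each point, at most one $g_t$ is nonzero.** Where $g_t\ne0$, we have $|u_1-4ts|<2s$. So $s>0$ and $u_1/s\in(4t-2,4t+2)$. These intervals are pairwise disjoint.

**(b) Each $g_t$ maps onto $[0,\infty)^d$.** Given $\lambda\in[0,\infty)^d$, put $S=\sum_i\lambda_i$ and
$$x=(\lambda_1+4tS,\ \lambda_2-4tS,\ \lambda_3,\dots,\lambda_d,\ 0).$$
Then $s(x)=S$ and $\ell_{ti}(x)=\lambda_i$. Since $\lambda_i\le S\le2S\pm\lambda_1$, we get $g_t(x)=\lambda$.

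Let $f=\sum_{t,i}g_{ti}\,y_{ti}:\mathbb R^k\to\mathbb R^n$. From (a), (b) and $f(0)=0$ we obtain
$$f(\mathbb R^k)=\bigcup_{t=1}^m\operatorname{cone}\{y_{t1},\dots,y_{td}\}.$$

The Lemma, applied with one common $\varepsilon$, gives $P_{ti},Q_{ti}\in\mathcal Ck$ with $\sigma_{P_{ti}}=\sigma_{Q_{ti}}+\varepsilon g_{ti}$. These polytopes have at most four vertices. Write $y_{ti}(j)\in[0,1]$ for the $j$-th coordinate of $y_{ti}$, and define $\Phi$ by
$$
\boxed{\,K_j=\frac1{md}\sum_{t,i}\Big(y_{ti}(j)\,P_{ti}+\big(1-y_{ti}(j)\big)\,Q_{ti}\Big).\,} \tag{6}
$$
This is a convex combination of elements of $\mathcal Ck$, so $K_j\in\mathcal Ck$. Taking support functions gives
$$
h=\frac{\varepsilon}{md}\,f+\Big(\frac1{md}\sum_{t,i}\sigma_{Q_{ti}}\Big)\mathbf 1.
$$
The set $f(\mathbb R^k)$ is invariant under positive scaling, so Step 1 yields
$$H(\Phi)=h(\mathbb R^k)+\mathbb R\mathbf 1=f(\mathbb R^k)+\mathbb R\mathbf 1=H.$$

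### Step 4. The cases $k=1$ and $k=2$

For $k=1$, Step 2 gives $\mathcal G(n,1)=\{\mathbb R\mathbf 1\}$. Its subfamily $\mathcal H(n,1)$ is nonempty, so the two are equal.

For $k=2$, we have $K_j=\{(p,1-p):a_j\le p\le b_j\}$ with arbitrary $0\le a_j\le b_j\le1$. With $a=(a_j)_j$ and $b=(b_j)_j$,
$$h(x)=x_2\mathbf 1+(x_1-x_2)^+\,b-(x_2-x_1)^+\,a.$$
So $H(\Phi)=(\operatorname{cone}\{b\}\cup\operatorname{cone}\{-a\})+\mathbb R\mathbf 1$, which has the form (1). Every set of that form occurs: take $b=\frac34\mathbf 1+\varepsilon y$ and $a=\frac14\mathbf 1-\varepsilon y'$ with $\varepsilon>0$ small.

Thus, modulo $\mathbb R\mathbf 1$, the members of $\mathcal H(n,2)$ are $\{0\}$ and the unions of one or two rays from the origin. By Step 2, the members of $\mathcal G(n,2)$ are $\{0\}$ and all nonempty finite unions of such rays. The space $\mathbb R^n/\mathbb R\mathbf 1$ has at most two such rays if $n\le2$, and infinitely many if $n\ge3$. So the two families coincide exactly when $n\le2$. ∎

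## 5. Proof of Theorem C

Since $\Lambda$ is surjective, $X$ embeds in $\mathcal Ck$ if and only if some homomorphism $\mathcal Cn\to\mathcal Ck$ has the same kernel as $\Lambda$. By Theorem A, this means that $H(\Lambda)\in\mathcal H(n,k)$.

We have $H(\Lambda)=H(\Lambda)+\mathbb R\mathbf 1$, and in particular $\delta\ge1$. Theorem B therefore gives the following.

* For $k\ne2$, the algebra $X$ embeds in $\mathcal Ck$ if and only if $k\ge\delta$.
* It embeds in $\mathcal C2$ if and only if $H(\Lambda)$ has the form (1), which forces $\delta\le2$.

Taking the least admissible $k$ proves the theorem. If $\delta=\infty$, no $k$ is admissible. ∎

## 6. The number $\delta$ is an invariant

Theorem C leaves open whether an algebra of embedding dimension $3$ can have one surjection $\Lambda$ with $\delta=2$ and another with $\delta=3$. Woracek remarks that he has no such example. There is none.

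**Proposition.** *In the setting of Theorem C, $\delta\le2$ if and only if $X$ embeds in a finite power of $\mathbb R$. Consequently $\delta$ depends only on $X$, and not on $n$ or $\Lambda$.*

*Proof.* Suppose that $\tau:X\to\mathbb R^m$ is an embedding. By definition, $H(\tau\circ\Lambda)$ is the union of $m$ closed sets of the form $\operatorname{cone}\{y\}+\mathbb R\mathbf 1$. So $\delta\le2$.

Conversely, suppose that $\delta\le2$. Step 2 gives $H(\Lambda)=\bigcup_{t=1}^m\operatorname{cone}\{y_t\}+\mathbb R\mathbf 1$. This set equals $H(\Psi)$ for the homomorphism
$$\Psi:\mathcal Cn\to\mathbb R^m,\qquad\Psi(K)=(\sigma_K(y_t))_{t=1}^m.$$
By Theorem A, $\ker\Psi=\ker\Lambda$, so $X$ embeds in $\mathbb R^m$.

Theorem C now shows that $\delta=\min(2,\operatorname{edim}X)$ if $X$ embeds in a finite power of $\mathbb R$, and that $\delta=\operatorname{edim}X$ otherwise. ∎
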